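\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheoremstyle{quoted}{3pt}{3pt}{\itshape}{\parindent}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{Quoted}{}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Unirationality Does Not Specialise in Characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

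\begin{abstract}
We construct a smooth projective family of threefolds in characteristic $2$
in which all fibres but one are unirational, while the remaining fibre is not
even rationally connected. Thus, neither unirationality nor rational
connectedness is preserved under smooth specialisation. For surfaces with an
automorphism of order $3$, and for surfaces over a rational function field,
the corresponding statements fail already in dimension $2$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

By the theorems of L\"uroth and Castelnuovo, a unirational complex curve or
surface is rational. In 1958, Zariski \cite{za} showed that this is false for
surfaces in characteristic $p>0$. Later, Shioda \cite{sh74} found that the
Fermat surface of degree $p^n+1$ is unirational, although it is of general
type as soon as its degree is at least $5$. The generic surface of such a
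degree in $\PP^3$ is not unirational, and so unirationality is not an open
condition in smooth families.

Is it at least preserved under specialisation? More precisely, given a smooth
projective family over a curve with unirational geometric generic fibre, are
all fibres unirational? Many related properties behave in this way.
Ruledness specialises by a theorem of Matsusaka \cite{ma}, and so do
uniruledness and rational chain connectedness \cite[Sections IV.1 and IV.3]{ko}.
In characteristic zero, rational connectedness is constant in smooth
projective families \cite{kmm}. Also in characteristic zero, the
specialisation of rationality was established by de~Fernex and Fusi
\cite{dff} for threefolds and by Kontsevich and Tschinkel \cite{kt} in all
dimensions, following the theorem of Nicaise and Shinder \cite{ns} on stable
rationality. Smoothness matters here, since rationality does not specialise
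among varieties with terminal singularities \cite{to,pe}. For
unirationality, the question has, to our knowledge, not been answered in any
characteristic.

In positive characteristic, there was some reason to expect a positive
answer. Shioda \cite{sh77} conjectured that a simply connected surface is
unirational if and only if its Picard number equals its second Betti number,
and the latter condition is stable under specialisation. For K3 surfaces, the
conjecture holds in characteristic $2$ by Rudakov and \v{S}afarevi\v{c}
\cite{rs}, and up to Artin invariant $9$ by Zou \cite{zou}. In general it was
disproved by Church \cite{ch}. However, his surfaces are not uniruled, and so
they are not specialisations of unirational ones.
\medskip

In this paper, we show that the answer is negative in characteristic $2$.

Our starting point is a family of surfaces $F_t$, which are Artin--Schreier
covers of the plane and carry an action of the cyclic group $G$ of order $3$.
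Certain lines of the plane have rational preimages in $F_t$. For $t\neq0$, we
find a $G$-invariant family of such lines that is parametrised by a rational
curve. At $t=0$, this family breaks into three pencils, which are permuted by
$G$, and yet the surfaces remain smooth. To obtain threefolds, we divide
$C\times F_t$ by the diagonal action of $G$, where $C$ is an elliptic curve.
In the following statements, the ground field $k$ is algebraically closed of
characteristic $2$, and $T:=\Aff^1-\{1\}$.

\begin{Quoted}[Theorem \ref{main}]
For every $n\geq3$ there exists a smooth projective family $\cX\to T$ of
$n$-dimensional varieties such that every geometric fibre over $T-\{0\}$ is
unirational, whereas the fibre $X_0$ is not rationally connected. In
particular, $X_0$ is not unirational.
\end{Quoted}

Here, rationally connected means that two general points lie on one
irreducible rational curve. Chains of rational curves always survive in the
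limit, and so $X_0$ is rationally chain connected.
\medskip

A variety with a $G$-action is called \emph{$G$-unirational} if it is
equivariantly dominated by a linear representation. This notion is closely
tied to the unirationality of twisted forms \cite{dr}. It is the reason
behind Theorem \ref{main}:

\begin{Quoted}[Theorem \ref{equivariant}]
There exists a smooth projective family $\cF\to T$ of unirational surfaces
with a $G$-action such that $F_t$ is $G$-unirational if and only if $t\neq0$.
\end{Quoted}
\medskip

Over a field that is not algebraically closed, unirationality implies that
the rational points are Zariski dense. Even this weaker property can get lost:

\begin{Quoted}[Theorem \ref{functionfield}]
Over $K=k(s)$ there exists a smooth projective family of surfaces $\cY\to T_K$
such that $Y_t$ is unirational over $K$ for all $t\in T(k)-\{0\}$, whereas
$Y_0(K)$ is non-empty and not Zariski dense.
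\end{Quoted}
\medskip

The main difficulty is to exclude curves of all degrees on the special fibre,
since inseparable parametrisations escape the usual obstructions coming from
differential forms. We show that a certain cubic differential would have to
vanish on every $G$-invariant curve with rational quotient that meets a fixed
open set. The use of symmetric differentials for such purposes goes back to
Bogomolov \cite{bo}. The closest earlier work is \cite{ch}, where they are
combined with a descent along Frobenius morphisms in order to obstruct
unirationality. We obtain the vanishing by counting points with a coordinate
in a finite field, an idea that is due to St\"ohr and Voloch \cite{sv}.

Our construction needs characteristic $2$. We do not settle the question in
any other characteristic, nor for surfaces over an algebraically closed field.

\section{Covers of the affine plane}
\label{covers}

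In this section we define an open part of our surfaces and find rational
curves on it.

We work over an algebraically closed field $k$ of characteristic $2$ and set
$q:=256$. We fix a primitive third root of unity $\omega\in\FF_q$ and a
generator $\sigma$ of the cyclic group $G$ of order $3$. A function $\varphi$
has \emph{weight} $i$ if $\sigma^\ast\varphi=\omega^i\varphi$. We denote by
$t$ the coordinate on $T=\Aff^1-\{1\}$. Fibres over $T$ are always geometric
fibres. If $t$ takes its value in an algebraically closed extension of $k$,
then statements about the fibre are to be read with this field in place of $k$.

\subsection*{The equations}
Let $x,y,\xi,\eta,w$ be coordinates on $\Aff^5$ and let $(\rho_0:\rho_1)$ be
coordinates on $\PP^1$. We define $\cF^\circ\subset\Aff^5\times\PP^1\times T$ by
\begin{gather}
\label{lang}
\xi^q+\xi\,=\,x,\qquad \eta^q+\eta\,=\,y,\qquad w^q+w\,=\,xy,\\
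\label{double}
x\rho_0^2\,+\,(x+t)\rho_0\rho_1\,+\,(y^3+1)\rho_1^2\,=\,0\,.
\end{gather}
The group $G$ acts on $\cF^\circ$ over $T$, where $y,\eta,w$ have weight $1$
and all other coordinates are invariant.

\begin{Proposition}
\label{affine}
The morphism $\cF^\circ\to T$ is smooth of relative dimension $2$. The
projection $(x,y,t):\cF^\circ\to\Aff^2\times T$ is projective, and it is
finite away from the three points $x=t=0$, $y^3=1$.
\end{Proposition}

\begin{proof}
The equations \eqref{lang} define a finite \'etale cover of the hypersurface
\eqref{double} of $\Aff^2\times\PP^1\times T$. The three coefficients of
\eqref{double} vanish simultaneously only at the stated points, which gives
the second assertion.

For the first one, we apply the Jacobian criterion to \eqref{double}. At a
point with $\rho_1=0$, the derivative with respect to $x$ is $\rho_0^2\neq0$.
Otherwise we set $\rho:=\rho_0/\rho_1$. The derivatives with respect to $x$,
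$y$ and $\rho$ are $\rho^2+\rho$, $y^2$ and $x+t$. If all of them vanish, then
$\rho\in\{0,1\}$ and \eqref{double} becomes $t\rho+1=0$. This forces $t=1$,
which we have excluded.
\end{proof}

Over the open set $x(x+t)\neq0$, the substitution $z:=x\rho/(x+t)$ turns
\eqref{double} into
\begin{equation}
\label{artin}
z^2+z\,=\,f_t\,:=\,\frac{x\,(y^3+1)}{(x+t)^2}\,.
\end{equation}
Thus, over this open set, the fibre $F_t^\circ$ is a torsor under the finite
group $\FF_q^3\times\FF_2$. The rest of $F_t^\circ$ is at most $1$-dimensional.

\begin{Remark}
The function $(x+t)z$ defines a double cover of the plane, which acquires
three nodes at $t=0$. Equation \eqref{double} is a simultaneous resolution of
these nodes in the sense of \cite{ar}.
\end{Remark}

\subsection*{Preimages of lines}
In characteristic $2$, every quadratic polynomial in one variable is additive
up to a constant. This makes the following lemma possible.

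\begin{Lemma}
\label{lines}
Let $\kappa:=k(\beta)$ be a rational function field and let $a,m\in\kappa$,
where $a$ is not a square in $\kappa$. Assume that on the line $y=ax+m$ we have
$$
f_t\,=\,a^3x^2+a^2mx+a_0\,+\,\theta^2+\theta
$$
for some $a_0\in\kappa$ and $\theta\in\kappa(x)$. Let
$\Lambda\subset\Aff^5_\kappa$ be the curve
$$
\begin{array}{ll}
\xi^q+\xi=x, & \eta^q+\eta=ax+m,\\[1mm]
w^q+w=ax^2+mx,\qquad & z'^2+z'=a^3x^2+a^2mx+a_0\,.
\end{array}
$$
Then there is an $r\geq0$ such that $\Lambda$ becomes isomorphic to $\Aff^1$
over $k(\gamma)$, where $\gamma^{4^r}=\beta$. Moreover, $F_t^\circ$ is
irreducible, and the formulae $y=ax+m$ and $z=z'+\theta$ embed $k(F_t^\circ)$
into the function field of $\Lambda_{k(\gamma)}$.
\end{Lemma}

\begin{proof}
First, we show that $\Lambda$ is geometrically connected. It is a torsor under
$\FF_q^3\times\FF_2$ over the $x$-line, and so we have to check that no
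non-trivial character of this group gives a split double cover over
$\bar\kappa$. The characters correspond to tuples
$(\lambda_1,\lambda_2,\lambda_3,\varepsilon)\in\FF_q^3\times\FF_2$ via the
trace pairing. The associated double cover is the Artin--Schreier cover of the
corresponding linear combination of the four right hand sides. This is a
polynomial $c_2x^2+c_1x+c_0$ with
$$
c_2\,=\,a\,(\lambda_3+\varepsilon a^2),\qquad
c_1\,=\,\lambda_1+\lambda_2a+\lambda_3m+\varepsilon a^2m\,.
$$
The cover splits over $\bar\kappa$ if and only if $c_2=c_1^2$. Suppose that
this is the case. Both $c_1^2$ and $\lambda_3+\varepsilon a^2$ are squares in
$\kappa$, whereas $a$ is not. Hence $\lambda_3+\varepsilon a^2=0$ and $c_1=0$.
Since $a\notin k$, we get $\lambda_3=\varepsilon=0$, and then
$\lambda_1=\lambda_2=0$.

Dropping the constant terms from the equations of $\Lambda$ yields a smooth
$1$-dimensional subgroup $H\subset\GG_a^5$, and $\Lambda$ is an $H$-torsor. In
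particular, $H$ is connected. Over a perfect field, a smooth connected
unipotent group of dimension $1$ is isomorphic to $\GG_a$
\cite[Section 15]{bor}, and $\GG_a$-torsors over a field are trivial. Thus,
$\Lambda$ becomes isomorphic to $\Aff^1$ over the perfect closure of $\kappa$,
and hence over $k(\gamma)$ for some $r$.

Over the generic point of our line, the torsor defined by \eqref{lang} and
\eqref{artin} agrees with $\Lambda$. So this torsor is connected, and the
smooth surface $F_t^\circ$ is irreducible. Finally, $x$ and $ax+m$ are
algebraically independent over $k$. Otherwise, $y-ax-m$ would divide a
non-zero polynomial in $k[x,y]$. Since $k$ is algebraically closed, the
irreducible factors of this polynomial stay irreducible over $\kappa$, and we
would get $a\in k$. This gives the last assertion.
\end{proof}

\begin{Proposition}
\label{parametrisation}
For every $t$, the surface $F_t^\circ$ is irreducible and unirational. If
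$t\neq0$, then there is a $G$-equivariant embedding
$$
k(F_t^\circ)\,\subset\,k(\gamma,u)
$$
into a rational function field, where $\gamma$ has weight $2$ and $u$ is
invariant.
\end{Proposition}

\begin{proof}
If $t=0$, we take $a=\beta$ and $m=1$. On the line $y=ax+1$ we have
$f_0=a^3x^2+a^2x+a$, and so Lemma \ref{lines} applies.

Now let $t=\tau^2\neq0$. We set
\begin{equation}
\label{web}
b:=\beta^2,\qquad c:=\tau(\beta^3+1),\qquad
a:=\frac{b^3+1+c}{t\,b^2},\qquad m:=b+ta\,.
\end{equation}
Since $da/d\beta=1/(\tau\beta^2)$, the function $a$ is not a square. In terms
of $x':=x+t$, the line $y=ax+m$ is $y=ax'+b$, and on it we have
$$
x(y^3+1)\,=\,a^3x'^4+a^2m\,x'^3+abm\,x'^2+(b^3+1+tab^2)\,x'+t(b^3+1)\,.
$$
By \eqref{web}, the last two coefficients are $c$ and $c^2$. Dividing by
$x'^2$ and returning to the coordinate $x$, we obtain
$$
f_t\,=\,a^3x^2+a^2mx+ab^2\,+\,\theta^2+\theta,
\qquad\text{where }\theta=\frac{c}{x+t}\,.
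$$
So Lemma \ref{lines} applies again.

We let $G$ act on $k(\gamma)$ by giving $\gamma$, and hence $\beta$, the
weight $2$. Then $a,b,m$ have weight $1$, and $c$ and $\theta$ are invariant.
Therefore, $G$ acts semilinearly on $\Lambda_{k(\gamma)}$, where $\eta,w$ have
weight $1$ and $x,\xi,z'$ are invariant. The embedding of Lemma \ref{lines} is
equivariant for this action. The coordinate ring of $\Lambda_{k(\gamma)}$ is a
polynomial ring in one variable over $k(\gamma)$, and the polynomials of degree
at most $1$ form a $G$-stable subspace. By Hilbert's Theorem 90, this subspace
is spanned by invariants. Hence there is an invariant coordinate $u$.
\end{proof}

\begin{Remark}
The lines $y=a(x+t)+b$ given by \eqref{web} satisfy
$$
(b^3+1+tab^2)^2\,=\,t\,(b^3+1)\,.
$$
At $t=0$, this equation describes the three pencils through the points $x=0$,
$y^3=1$. Each of them yields a parametrisation of $F_0^\circ$, but none of
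them is $G$-invariant.
\end{Remark}

\section{Smooth projective models}
\label{models}

Our covers are wildly ramified along the line at infinity. We will not
determine their singularities. Instead, we show that they do not depend on $t$.

We use two general results. First, normalisation commutes with smooth base
change \cite[Tag 03GV]{stacks}. Second, if one starts from a normal surface
over $k$, and repeatedly blows up the reduced singular locus and normalises,
then one reaches a smooth surface after finitely many steps. This is Lipman's
theorem \cite{lip}, see also \cite[Theorem 8.3.44]{liu}.

\subsection*{The line at infinity}
By Proposition \ref{affine} and Proposition \ref{parametrisation}, the
threefold $\cF^\circ$ is irreducible. Its function field $E$ has degree $2q^3$
over $k(x,y,t)$. We denote by $\cN$ the normalisation of $\PP^2\times T$ in
$E$, and by $\cN_\infty\subset\cN$ the preimage of the line at infinity.

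\begin{Lemma}
\label{product}
Every point of $\cN_\infty$ has an \'etale neighbourhood in $\cN$ that admits
an \'etale $T$-morphism to $N\times T$, for some normal and possibly
disconnected surface $N$ over $k$. On this neighbourhood, $\cN_\infty$ is the
preimage of $B\times T$ for a curve $B\subset N$.
\end{Lemma}

\begin{proof}
We begin with a general observation. Let $Y$ be a smooth surface and let
$V\subset Y\times T$ be open. Suppose that $E$ is the $k(V)$-algebra defined
by equations
$$
\theta_i^{q_i}+\theta_i\,=\,\varphi_i+\psi_i,
\qquad \varphi_i\in k(Y),\quad \psi_i\in\OO(V),
$$
where $q_i\in\{2,q\}$. Let $N$ be the normalisation of $Y$ in the \'etale
$k(Y)$-algebra defined by $\theta_i^{q_i}+\theta_i=\varphi_i$. The two systems
of equations become equivalent over the finite \'etale cover $V'\to V$ that is
given by $\theta_i^{q_i}+\theta_i=\psi_i$. Hence the normalisation of $V$ in
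$E$ and the scheme $N\times T$ have isomorphic pull-backs to $V'$. We apply
this to two charts, which together cover $\cN_\infty$.

For the first chart, we take $Y=\Spec k[1/x,\,y/x]$ and let $V$ be the open
set $1+t/x\neq0$. The equations \eqref{lang} do not involve $t$. As for
\eqref{artin}, the difference
$$
f_t-f_0\,=\,\frac{t^2(y^3+1)}{x(x+t)^2}
\,=\,t^2\,\frac{(y/x)^3+(1/x)^3}{(1+t/x)^2}
$$
is regular on $V$. The line at infinity is given by $1/x=0$.

For the second chart, we use the coordinates $X:=x/y$ and $Z:=1/y$, and we
first pass to the double cover \eqref{artin}. With $\zeta:=(x+t)z/y^2$, its
equation is $\zeta^2+(X+tZ)Z\zeta=X(1+Z^3)$, which we rewrite as
$$
X\epsilon\,=\,\zeta^2+tZ^2\zeta,
\qquad\text{where }\epsilon:=1+Z^3+Z\zeta\,.
$$
This defines a finite cover of $\Spec k[X,Z]\times T$. Its open subset
$V=\{\epsilon\neq0\}$ contains all points over the line at infinity $Z=0$.
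Eliminating $X$, we see that $V=Y\times T$, where $Y$ is the open subset
$\epsilon\neq0$ of $\Spec k[\zeta,Z]$. The normalisation of $V$ in $E$ is open
in $\cN$, and $E$ is defined over $k(V)$ by the equations \eqref{lang}. Their
right hand sides are
$$
x\,=\,\frac{\zeta^2}{\epsilon Z}+\frac{tZ\zeta}{\epsilon},\qquad
y\,=\,\frac1Z,\qquad
xy\,=\,\frac{\zeta^2}{\epsilon Z^2}+\frac{t\zeta}{\epsilon}\,.
$$
Again, all terms involving $t$ are regular on $V$.
\end{proof}

\begin{Proposition}
\label{compactification}
There exists a smooth projective morphism $\cF\to T$ with a $G$-action over
$T$ that contains $\cF^\circ$ as an invariant open subset, which is dense in
every fibre.
\end{Proposition}

\begin{proof}
Let $R\subset\cN$ be the finite set lying over the three points of
Proposition \ref{affine}. Since $\cF^\circ$ is normal, the induced projective
morphism $\cF^\circ\to\cN-\cN_\infty$ is an isomorphism over the complement of
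$R$. In particular, the singular locus of $\cN-R$ lies in $\cN_\infty$ and is
closed in $\cN$. We blow up this locus with its reduced structure, normalise,
and repeat, always leaving $R$ untouched.

All these operations are $G$-equivariant and commute with smooth base change.
So, on the neighbourhoods of Lemma \ref{product}, they are pulled back from
Lipman's procedure for $N$. Finitely many such neighbourhoods cover
$\cN_\infty$. Hence, after finitely many steps, we arrive at a projective
$T$-scheme $\cN'$ that is smooth over $T$ outside $R$. By the same local
description, the preimage of $\cN_\infty$ meets every fibre of $\cN'$ in a curve.

We glue $\cF^\circ$ and $\cN'-R$ along $\cN-\cN_\infty-R$. This gives a smooth
$T$-scheme $\cF$ with a $G$-action and a proper morphism $\cF\to\cN'$, and
$\cF^\circ$ is dense in every fibre. Since $\cF$ is regular, the pull-back of
$\OO_{\PP^1}(1)$ to $\cF^\circ$ extends to a line bundle on $\cF$. This line
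bundle is relatively ample over $\cN-\cN_\infty$ by construction, and it is so
over $\cN'-R$ because there the morphism is an isomorphism. Thus, $\cF$ is
projective over $\cN'$, and hence over $T$.
\end{proof}

\subsection*{Quotients}
Quotients by a group of order $3$ are easily resolved in families.

\begin{Lemma}
\label{quotient}
Let $\cW\to T$ be smooth and projective. Let $G$ act on $\cW$ over $T$, and
assume that the fixed locus is nowhere dense in every fibre. Let $\cW'$ be the
blow-up of $\cW$ along its fixed scheme, and let $\cW''$ be the blow-up of
$\cW'$ along its fixed scheme. Then $\cW''/G$ is smooth and projective over
$T$, and its fibre over $t$ is birational to $W_t/G$.
\end{Lemma}

\begin{proof}
Since $3$ is invertible in $k$, there are relative local coordinates
$u_1,\dots,u_n$ of pure weights around every fixed point. The fixed scheme is
defined by the coordinates of non-zero weight. In particular, it is smooth over
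$T$. So the blow-up is smooth over $T$ and is compatible with passing to fibres.

Consider the chart of $\cW'$ in which the exceptional divisor is $u_1=0$, and
let $i\neq0$ be the weight of $u_1$. The other coordinates $u_j$ of non-zero
weight get replaced by $u_j/u_1$, which has weight $0$ or $-2i\equiv i$ modulo
$3$. Thus, at every fixed point of $\cW'$, all non-zero weights are equal. By
the same computation, at every fixed point of $\cW''$ exactly one coordinate,
say $u_1$, has non-zero weight. Then $u_1^3,u_2,\dots,u_n$ are relative local
coordinates on the quotient. Away from the fixed points, the quotient map is
\'etale. Finally, a quotient by a finite group preserves projectivity, and it
commutes with base change if the order of the group is invertible.
\end{proof}

\section{Invariant curves on the special fibre}
\label{special}

We now come to the obstruction. We denote by $U_0\subset F_0^\circ$ the dense
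open subset $x\eta\neq0$.

\begin{Proposition}
\label{obstruction}
Let $\Gamma$ be a smooth, projective and connected curve with a non-trivial
$G$-action such that $\Gamma/G\cong\PP^1$. Then there is no $G$-equivariant
rational map $\Gamma\dashrightarrow U_0$.
\end{Proposition}

\begin{proof}
Suppose there is one. Then we have $\xi,\eta,w,z\in k(\Gamma)$, where $\xi$ is
invariant and $\eta,w$ have weight $1$. The functions $x:=\xi^q+\xi$ and $\eta$
are non-zero, and with $y:=\eta^q+\eta$ we have
\begin{equation}
\label{system}
w^q+w\,=\,xy,\qquad z^2+z\,=\,\frac{y^3+1}{x}\,.
\end{equation}
Being non-zero and of weight $1$, the function $\eta$ is not constant.

If both $\xi$ and $\eta$ are squares, then \eqref{system} shows that $w$ and
$z$ are squares as well. Since the equations have coefficients in $\FF_2$, the
square roots form another solution. It has the required weights once we replace
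$\sigma$ by $\sigma^2$, and the degree of $\eta$ has dropped. So we may assume
that $d\xi$ and $d\eta$ are not both zero. We have $dx=d\xi$ and $dy=d\eta$,
and the first equation of \eqref{system} gives
\begin{equation}
\label{smallline}
dw\,=\,y\,d\xi\,+\,x\,d\eta\,.
\end{equation}

Let $D$ be the sum of the divisors of poles of $\xi$ and $\eta$. We set
$$
h_\xi:=\deg\xi,\qquad h_\eta:=\deg\eta,\qquad h:=h_\xi+h_\eta=\deg D\,,
$$
where constants have degree $0$. Then $\deg x=qh_\xi$ and $\deg y=qh_\eta$.
The divisor of poles of $xy$ is bounded by $qD$, and so that of $w$ is bounded
by $D$. Thus, $d\xi$, $d\eta$ and $dw$ are global sections of
$\cL:=\Omega^1_\Gamma(2D)$. Every fixed point of $G$ is a zero or a pole of
$\eta$, and so there are at most $2h_\eta$ of them. The Riemann--Hurwitz
formula gives $2g(\Gamma)-2\leq4h_\eta-6$, and hence
\begin{equation}
\label{degree}
\deg\cL\,<\,6h\,.
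\end{equation}
In particular, if $d\xi$ or $d\eta$ is non-zero, then its divisor of zeros has
degree less than $6h$. This holds whether we view it as a section of $\cL$ or
as a rational differential.
\medskip

First, we show that $d\xi\neq0$. Assume the contrary, so that $d\eta\neq0$. By
\eqref{smallline}, the function $x=dw/d\eta$ is a quotient of two sections of
$\cL$, which implies $qh_\xi<6h$. Differentiating the second equation of
\eqref{system}, we obtain
$$
y^2\,=\,x\cdot\frac{dz}{d\eta}\,.
$$
The degree of $z$ is at most $(3qh_\eta+qh_\xi)/2$. Its poles lie among the
poles of $\eta$ and the zeros of $x$, which are at most $h_\eta+qh_\xi$ points.
Differentiation raises the order of each pole by at most $1$. Adding the zeros
of $d\eta$, we find
$$
2qh_\eta\,<\,qh_\xi\,+\,\tfrac12(3qh_\eta+qh_\xi)\,+\,(h_\eta+qh_\xi)\,+\,6h\,.
$$
So $qh_\eta<5qh_\xi+14h<44h$. Altogether we get $qh<50h$, which is absurd
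since $q=256$ and $h>0$.
\medskip

Next, we show that $x$ has many simple zeros. By \eqref{smallline} we have
$$
y\,=\,\frac{dw}{d\xi}\,+\,x\,\frac{d\eta}{d\xi}\,.
$$
The divisors of poles of both quotients are bounded by the divisor of zeros of
$d\xi$ as a section of $\cL$. Hence $qh_\eta<qh_\xi+6h$, and so
$qh_\xi>(q/2-3)h$. At a zero of $x$ of order $\mu\geq2$, the differential
$d\xi=dx$ vanishes to order at least $\mu-1\geq\mu/2$. Thus, the multiple zeros
contribute less than $12h$ to $\deg x=qh_\xi$. Let $\Sigma$ be the set of those
simple zeros of $x$ that are not poles of $\eta$. Since $\eta$ has at most $h$
poles,
\begin{equation}
\label{count}
|\Sigma|\,>\,(q/2-3)h-12h-h\,=\,112\,h\,.
\end{equation}
\medskip

Finally, let $P\in\Sigma$. Then $P$ does not lie in the support of $D$, and
$(y^3+1)/x$ has at worst a simple pole at $P$. But all poles of $z^2+z$ have
even order, and so $y(P)^3=1$. Evaluating \eqref{smallline} at $P$ gives
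$dw=y(P)\,d\xi$ in the fibre of $\cL$ over $P$. Therefore, the section
$$
(dw)^3-(d\xi)^3\,\in\,H^0(\Gamma,\cL^{\otimes3})
$$
vanishes on $\Sigma$. Since $\deg\cL^{\otimes3}<18h$ by \eqref{degree}, it is
identically zero by \eqref{count}. It follows that $dw/d\xi$ is a third root of
unity, and in particular a non-zero constant. This is impossible, because
$dw/d\xi$ has weight $1$.
\end{proof}

\section{Failure of specialisation}
\label{failure}

\subsection*{Surfaces with a group action}
We first collect what we know about the family $\cF$ of
Proposition \ref{compactification}.

\begin{Theorem}
\label{equivariant}
There exists a smooth projective family $\cF\to T$ of unirational surfaces
with a $G$-action such that $F_t$ is $G$-unirational if and only if $t\neq0$.
\end{Theorem}

\begin{proof}
By Proposition \ref{parametrisation}, all $F_t$ are unirational, and they are
$G$-unirational for $t\neq0$. Suppose that a linear representation dominates
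$F_0$ equivariantly. We choose a general vector and decompose it as
$v_0+v_1+v_2$ according to weights. Then
$\lambda\mapsto v_0+\lambda v_1+\lambda^2v_2$ is equivariant for the action
$\lambda\mapsto\omega\lambda$ on the line. It induces an equivariant rational
map $\PP^1\dashrightarrow U_0$, contradicting Proposition \ref{obstruction}.
\end{proof}

\subsection*{Threefolds}
Let $C$ be the elliptic curve $v^3=s^2+s$. We let $G$ act on it such that $v$
has weight $1$ and $s$ is invariant. The quotient $C/G$ is the projective line
with coordinate $s$.

\begin{Theorem}
\label{main}
For every $n\geq3$ there exists a smooth projective family $\cX\to T$ of
$n$-dimensional varieties such that every geometric fibre over $T-\{0\}$ is
unirational, whereas the fibre $X_0$ is not rationally connected. In
particular, $X_0$ is not unirational.
\end{Theorem}

\begin{proof}
Unirational varieties are rationally connected, and rational connectedness
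passes to images. Taking products with $\PP^{n-3}$, we may thus assume $n=3$.
We apply Lemma \ref{quotient} to the diagonal action of $G$ on $C\times\cF$.
This yields a smooth projective family $\cX\to T$, where $X_t$ is birational to
$(C\times F_t)/G$ and comes with a morphism $\pi:X_t\to C/G\cong\PP^1$.

Let $t\neq0$. By Proposition \ref{parametrisation} we have
\begin{equation}
\label{field}
k(X_t)\,=\,k(C\times F_t)^G\,\subset\,k(C)(\gamma,u)^G\,=\,k(s,\,v\gamma,\,u)\,.
\end{equation}
The field on the right is purely transcendental over $k$, and so $X_t$ is
unirational.

Now let $t=0$. Let $C^\circ\subset C$ be the complement of the fixed points.
The group $G$ acts freely on $U:=C^\circ\times U_0$, and $U/G$ is a dense open
subset of $X_0$. Let $\varphi:\PP^1\to X_0$ be a morphism whose image meets
$U/G$. We pull back the $G$-torsor $U\to U/G$ to the generic point of $\PP^1$.
If the result were connected, it would be the generic point of a curve $\Gamma$
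with $\Gamma/G\cong\PP^1$ and with an equivariant rational map to $U_0$. This is
excluded by Proposition \ref{obstruction}. Since $G$ has prime order, the torsor
is therefore trivial, and $\varphi$ lifts to a rational map
$\PP^1\dashrightarrow C\times F_0$. Its first component is constant because $C$
has genus $1$. Hence $\pi\circ\varphi$ is constant.

We conclude that two points of $U/G$ in different fibres of $\pi$ never lie on
one irreducible rational curve. So $X_0$ is not rationally connected.
\end{proof}

\begin{Remark}
If $k$ is uncountable, then the closed points with unirational fibre do not
form a countable union of closed subsets of $T$. This is in contrast to the
rational and the stably rational fibres of a smooth projective family in
characteristic zero \cite{kt,ns}.
\end{Remark}

\subsection*{Surfaces over a function field}
Passing to the generic fibre of $\pi$ lowers the dimension by one.

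\begin{Theorem}
\label{functionfield}
Over $K=k(s)$ there exists a smooth projective family of surfaces $\cY\to T_K$
such that $Y_t$ is unirational over $K$ for all $t\in T(k)-\{0\}$, whereas
$Y_0(K)$ is non-empty and not Zariski dense.
\end{Theorem}

\begin{proof}
We let $\cY:=(\Spec k(C)\times\cF)/G$ be the twist of $\cF$ by the Galois
extension $k(C)/K$. It is smooth and projective over $T_K$. For $t\neq0$, the
inclusion \eqref{field} embeds $K(Y_t)$ into $K(v\gamma,u)$, and so $Y_t$ is
unirational over $K$.

The $K$-rational points of $Y_0$ are the equivariant morphisms $C\to F_0$. The
group $G$ has fixed points on $F_0$, for example the points with $y=\eta=w=0$,
and these give $K$-rational points. By Proposition \ref{obstruction}, no
$K$-rational point lies in the twist of $U_0$, which is a dense open subset of
$Y_0$.
\end{proof}

\end{document}
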